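\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ep}{\epsilon}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\gd}{{\dot g}}
\newcommand{\gt}{{\widetilde g}}
\newcommand{\Dt}{{\widetilde\Delta}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dive}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[A Residue Proof of the Variation Formula]
{A Residue Proof of the Variation Formula for Total $Q$-Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

On a compact Riemannian four-manifold, the Chern--Gauss--Bonnet formula
reads $\int Q=8\pi^2\chi-\frac14\int|W|^2$, where $Q$ is the $Q$-curvature
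and $W$ the Weyl tensor.  The gradient of $\int Q$ is therefore a multiple
of the Bach tensor.  Both objects have counterparts in every even dimension
$n\geq4$: Branson's $Q$-curvature \cite{Br}, and the obstruction tensor
$\cO_{ij}$ of Fefferman and Graham \cite{FG1}.  These are defined by
recursive constructions whose explicit form quickly becomes unmanageable as
$n$ grows.  Graham and Hirachi \cite[Theorem 1.1]{GH} proved that the
relation between them nevertheless persists.  The purpose of this note is
to give a short proof of their theorem:

\begin{theorem}\label{variation}
Let $M$ be a compact manifold without boundary, of even dimension
$n\geq 4$, and let $g^\tau$ be a smooth family of metrics on $M$, of any
signature.  Then
$$
\frac{d}{d\tau}\Big|_{\tau=0}\int_M Q\,dv
=(-1)^{n/2}\,\frac{n-2}{2}\int_M\cO_{ij}\,\gd^{ij}\,dv .
$$
Here $\gd=\partial_\tau g^\tau|_{\tau=0}$, and on the right the metric
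$g^0$ is used to define $\cO$ and $dv$ and to raise indices.
\end{theorem}

The proof in \cite{GH} passes through the coefficient $L$ of the logarithm
in the volume expansion of a Poincar\'e metric $g_+$, and has two parts.
The first, which is quoted, is the theorem of Graham and Zworski \cite{GZ}
that $\int Q$ is a multiple of $L$.  It was obtained by scattering theory.
The simpler proof of Fefferman and Graham \cite{FG2} constructs a formal
solution of a Poisson equation, identifies its logarithmic term with $Q$,
and applies Green's identity.  The second part is the computation of
$\dot L$.  For this, a logarithmic term is added to $g_+$ and identified
with $\cO$, the variation of volume is converted into a boundary integral
by Anderson's method \cite{An}, and that integral is expanded.  Other
computations of $\dot L$ appear in \cite{HSS} and \cite{Al}.  These too
find $\cO$ in the logarithmic term of the metric, as does the proof of the
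CR analogue in \cite{M}.

Our observation is that both parts become immediate if no logarithmic terms
are introduced.  All quantities then have Laurent expansions at infinity,
and {\em the residue of a divergence is zero}, so no boundary term has to
be computed.  The ambient formula for $Q$, written in terms of $g_+$,
already has the form ``constant plus divergence'', and its residue is the
Graham--Zworski identity.  The residue of the linearized scalar curvature
of $g_+$ is the formula for $\dot L$.  The obstruction tensor enters this
formula directly from its definition, as the error in the Einstein
equation.

The ingredients have precedents.  The use of the linearized scalar
curvature is taken from \cite{An} and \cite{GH}, and residues of densities
on Poincar\'e--Einstein manifolds are studied in \cite{Al}.  Our
factorization of a power of the ambient Laplacian is of the kind known for
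Einstein metrics from \cite{Go} and \cite[Chapter 7]{FG3}.  Case, Khaitan,
Lin, Tyrrell and Yuan \cite{CKLTY} factor in this way and then discard
divergences, in order to evaluate renormalized curvature integrals.
Closest in spirit is the work of Gover and Waldron \cite{GW}, who integrate
by parts against derivatives of a delta function to express the volume
anomaly by a $Q$-curvature and to vary it in the singular Yamabe problem.
Boundary terms are likewise discarded from a logarithmic coefficient in
\cite{HMM}, for a Monge--Amp\`ere equation.  To our knowledge, the
resulting proof of Theorem~\ref{variation} is new.

In \S\ref{obst} we recall the definitions of $\cO$ and $Q$.  We include the
standard construction of the Poincar\'e metric, so that no result of
\cite{GH} is assumed.  The proof of Theorem~\ref{variation} is in
\S\ref{proof}.  Beyond the definitions, it uses only the textbook formula
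for the first variation of scalar curvature.

\section{The Obstruction Tensor and $Q$-Curvature}\label{obst}

Throughout, $n=2m$ and Laplacians have the sign of $\nabla^i\nabla_i$.
Given a metric $g$ on $M$ and a smooth family $g_x$ with $g_0=g$, we
consider on $M\times(0,\ep)$, for small $\ep$, the metric and the tensor
$$
g_+=x^{-2}(dx^2+g_x),\qquad E=\Ric(g_+)+ng_+ .
$$
The symbol $O(x^k)$ stands for $x^k$ times a function or tensor which is
smooth on $M\times[0,\ep)$.  Set
$$
c_n=\frac{2^{n-2}(m-1)!^2}{n-2}.
$$

\begin{lemma}[Fefferman--Graham \cite{FG1}]\label{poincare}
For each $g$ there are an even polynomial
$g_x=g+g^{(2)}x^2+\cdots+g^{(n)}x^n$ and a trace-free symmetric $2$-tensor
$\cO$ on $M$ such that
\begin{equation}\label{defO}
E=c_n^{-1}x^{n-2}\,\cO+O(x^{n-1}).
\end{equation}
If $g$ depends smoothly on a parameter, then so does $g_x$.
\end{lemma}

\begin{proof}
Let $A=\frac{x}{2}g_x^{-1}\partial_xg_x$.  The level sets of $x$ have unit
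normal $e_0=x\partial_x$ and shape operator $A-I$.  Let $E^\top$ be the
tangential part of $E$, made into an endomorphism of $TM$ using $g_+$.  The
Gauss and Riccati equations give
$$
E^\top=x^2g_x^{-1}\Ric(g_x)-x\partial_xA+(n-\tr A)A+(\tr A)I .
$$
This is even in $x$ and is $O(x^2)$.  If $k\geq2$ is even and $\eta$ is a
$g$-symmetric endomorphism, then adding $x^kg\eta$ to $g_x$ changes
$E^\top$ by
$$
\tfrac k2\,x^k\big((n-k)\eta+(\tr\eta)I\big)+O(x^{k+2}).
$$
The map $\eta\mapsto(n-k)\eta+(\tr\eta)I$ is invertible for $k<n$, and for
$k=n$ its range is the multiples of $I$.  So we can choose
$g^{(2)},\dots,g^{(n)}$ in turn, with $g^{(n)}$ a multiple of $g$, so that
$E^\top=x^nT+O(x^{n+2})$ with $\tr T=0$.  Each coefficient is given by a
universal formula in $g$ and its derivatives, whence the smooth dependence.
Put $\cO=c_n\,gT$.

For the other components we use the frame $e_0$, $e_i=x\partial_i$.  In
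this frame the components of $E$ are smooth up to $x=0$, and modulo $O(x)$
the connection of $g_+$ is
$$
\nabla_{e_0}e_0=\nabla_{e_0}e_i=0,\qquad \nabla_{e_i}e_0=-e_i,\qquad
\nabla_{e_i}e_j=g_{ij}e_0 .
$$
Suppose that all frame components of $E$ are $O(x^k)$, where
$0\leq k\leq n$.  Let $a$ and $b_i$ be the coefficients of $x^k$ in
$E(e_0,e_0)$ and $E(e_0,e_i)$.  Since $\tr E^\top=O(x^{n+2})$, the $x^k$
terms of the Bianchi identity $2\dive E=d\tr E$ are
$$
2(k-n)a=ka,\qquad 2(k-n-1)b_i=0 .
$$
Thus $a=b_i=0$.  By induction from $k=0$, both $E(e_0,e_0)$ and
$E(e_0,e_i)$ are $O(x^{n+1})$.  Coordinate components are $x^{-2}$ times
frame components, so \eqref{defO} follows.
\end{proof}

From now on $g_+$ is this metric.  Equation \eqref{defO} is the definition
of the {\em obstruction tensor}, in the normalization of \cite{GH}.  Taking
its trace shows that the scalar curvature of $g_+$ satisfies
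\begin{equation}\label{scalar}
R_+=-n(n+1)+O(x^{n+1}).
\end{equation}

The $Q$-curvature is defined by means of the cone
$$
\gt=s^2g_+-ds^2,\qquad s>0,
$$
whose Ricci tensor is the pullback of $E$.  In the variables $t=s/x$ and
$\rho=-x^2/2$ one has
$$
\gt=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_x .
$$
As $g_x$ is a polynomial in $\rho$, this extends as a smooth metric across
$\rho=0$.  It is the ambient metric of $g$ in normal form; see
\cite[Chapters 3 and 4]{FG3}.  With $\Dt$ its Laplacian, Branson's
{\em $Q$-curvature} is
\begin{equation}\label{defQ}
Q=-\big((-\Dt)^m\log t\big)\big|_{t=1,\,\rho=0}.
\end{equation}
This form of the definition is due to Fefferman and Hirachi
\cite[\S2.2]{FH}.  It arises as follows.  In dimension $N>n$, the constant
term of the order $n$ operator of \cite{GJMS} is
$(-\Dt)^mt^{(n-N)/2}|_{t=1,\,\rho=0}$.  Branson divides this by $(N-n)/2$
and continues to $N=n$, which replaces the power of $t$ by $-\log t$.

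\section{Proof of Theorem~\ref{variation}}\label{proof}

Call a function or tensor on $M\times(0,\ep)$ {\em Laurent} if it is
$O(x^k)$ for some integer $k$, possibly negative.  This class contains
$g_+$ and $g_+^{-1}$, and is closed under products, contractions and
covariant differentiation.  The volume density of $g_+$ is
$x^{-n-1}dv_{g_x}dx$.  For a Laurent function $f$, define
$$
\res f=\text{the coefficient of $x^{-1}$ in the expansion of }\;
x^{-n-1}\int_Mf\,dv_{g_x}\;\text{ at }x=0,
$$
and set $L=\res 1$.  Clearly
\begin{equation}\label{leading}
\res f=\int_M\phi\,dv_g\qquad\text{if }f=x^n\phi+O(x^{n+1}),\quad
\phi\in C^\infty(M).
\end{equation}
Divergences, traces and inner products below refer to $g_+$.

\begin{lemma}\label{stokes}
If $\xi$ is a Laurent vector field, then $\res(\dive\xi)=0$.
\end{lemma}

\begin{proof}
Write $\xi=\xi^0\partial_x+\xi^i\partial_i$.  The part tangent to $M$
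contributes a divergence on $M$, which integrates to zero.  Hence
$$
x^{-n-1}\int_M\dive\xi\,dv_{g_x}
=\frac{d}{dx}\Big(x^{-n-1}\int_M\xi^0\,dv_{g_x}\Big),
$$
and the derivative of a Laurent series has no $x^{-1}$ term.
\end{proof}

We apply the lemma twice, first to the definition of $Q$.  The Laplacian of
the cone is $\Dt=s^{-2}\big(\Delta_+-(s\partial_s)^2-ns\partial_s\big)$,
where $\Delta_+$ is the Laplacian of $g_+$.  Since $\log t=\log s-\log x$,
we have, for $f$ independent of $s$,
$$
-\Dt\log t=s^{-2}(n+\Delta_+\log x),\qquad
\Dt(s^{-2j}f)=s^{-2j-2}\big(\Delta_++2j(n-2j)\big)f .
$$
Therefore $-\Dt^m\log t=s^{-n}F$, where
$$
F=\Big[\prod_{j=1}^{m-1}\big(\Delta_++2j(n-2j)\big)\Big]
(n+\Delta_+\log x).
$$
The function $\Dt^m\log t$ is smooth across $\rho=0$.  Setting $t=1$, that
is $s=x$, we obtain from \eqref{defQ} that $F=(-1)^mx^nQ+O(x^{n+1})$.  On
the other hand, $\Delta_+\log x=\dive(x\partial_x)$.  So when the product
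is multiplied out, every term of $F$ is the divergence of a Laurent vector
field, except for the constant
$$
n\prod_{j=1}^{m-1}2j(n-2j)=n\,2^{n-2}(m-1)!^2=n(n-2)c_n .
$$
Taking the residue of $F$ thus gives
\begin{equation}\label{QL}
\int_MQ\,dv=(-1)^m\,n(n-2)c_n\,L .
\end{equation}

Now let $g^\tau_+$ be the metrics associated to $g^\tau$ by
Lemma~\ref{poincare}, and let a dot denote $\partial_\tau|_{\tau=0}$.  The
first variation of scalar curvature \cite[Theorem 1.174]{Be} is
$\dot R_+=\dive\xi-\langle\Ric(g_+),\gd_+\rangle$, where $\xi$ is the
Laurent vector field dual to $\dive\gd_+-d\tr\gd_+$.  Substituting
$\Ric(g_+)=E-ng_+$, we get
\begin{equation}\label{linearized}
\dot R_+=\dive\xi+n\tr\gd_+-\langle E,\gd_+\rangle .
\end{equation}
We take the residue of each term, using the metric at $\tau=0$.  As
\eqref{scalar} holds for every $\tau$, we have $\dot R_+=O(x^{n+1})$, so
the left side contributes nothing.  Neither does $\dive\xi$.  The variation
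of $dv_{g_x}$ is $\frac12(\tr\gd_+)\,dv_{g_x}$, so
$\res(\tr\gd_+)=2\dot L$.  Finally, $\gd_+=x^{-2}\gd_x$ and \eqref{defO}
give
$$
\langle E,\gd_+\rangle=c_n^{-1}x^n\,\cO_{ij}\gd^{ij}+O(x^{n+1}),
$$
whose residue is given by \eqref{leading}.  Thus \eqref{linearized} yields
$$
2nc_n\dot L=\int_M\cO_{ij}\gd^{ij}\,dv .
$$
Inserting this into the derivative of \eqref{QL} proves
Theorem~\ref{variation}. \qed

\end{document}
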